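\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\HM}{{\mathbb H}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Gg}{{\cal G}}
\newcommand{\Pp}{{\cal P}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\Ii}{{\cal I}}
\newcommand{\one}{{\bf 1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Lg}{\operatorname{Lg}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\EndProof}{\hfill$\Box$\vspace{.2cm}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

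\title{Sharp asymptotics of the Lyapunov exponent\\ at balanced hyperbolic critical points of all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At distance $\eps$ from a non-degenerate balanced hyperbolic critical point, the Lyapunov exponent and the rotation number are shown to be given by the real and imaginary parts of $\sigma^2/(\log(\eps^{-1})+\zeta)$, with an explicit complex constant $\zeta$. No sign condition on the perturbation is needed. The remainder is always of order $|\log\eps|^{-3}$, which is optimal, and it is a power of $\eps$ under Cram\'er's condition. This extends Dyson's formula for the random hopping model to general distributions. The leading term only requires a second moment. The proofs rest on a holomorphic solution of the Poisson equation of a critical affine recursion.
\end{abstract}

\section{Main results and outline}
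\label{sec-Intro}

This paper studies, for small $\eps>0$, i.i.d.\ products of random matrices in ${\rm SL}(2,\RM)$ of the form
\begin{equation}
\label{eq-T}
T^\eps=\pm\left[\one+\eps a\begin{pmatrix}0&-1\\1&0\end{pmatrix}+\eps b\begin{pmatrix}0&1\\1&0\end{pmatrix}+\eps c\begin{pmatrix}1&0\\0&-1\end{pmatrix}+\Oo(\eps^2)\right]\begin{pmatrix}\kappa&0\\0&\kappa^{-1}\end{pmatrix},
\end{equation}
where $\kappa>0$ is non-constant and $\EM\log\kappa=0$. Following De Moor, Sadel and Schulz-Baldes \cite{DSS2}, $\eps=0$ is called a balanced hyperbolic critical point. It is of rotating type if $a>|b|$ and of confined type if $b>|a|$. No such inequality is imposed here. The point is only required to be {\it non-degenerate}, meaning that neither of the random affine maps
\begin{equation}
\label{eq-Affine}
\phi_0(X)=\kappa^2X+a-b\,,\qquad \phi_\infty(X)=\kappa^{-2}X+a+b
\end{equation}
has a deterministic fixed point in $\RM$. Both types above are non-degenerate, because $1-\kappa^{\pm2}$ takes both signs. The random variables in \eqref{eq-T} may be dependent and unbounded. It suffices that they and $\kappa^{-1}$ have a finite moment of some positive order, see the Main Hypothesis in Section~\ref{sec-Hyp}. Let
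$$
\gamma^\eps=\lim_{N\to\infty}\frac1N\,\EM\log\|T^\eps_N\cdots T^\eps_1\|\,,\qquad \rho^\eps=\lim_{N\to\infty}\frac1N\,\EM\,\theta_N
$$
be the Lyapunov exponent and the rotation number of the lifted Pr\"ufer phases $\theta_N$, and set
$$
L=\log(\eps^{-1})\,,\qquad \sigma^2=\EM\big(\log(\kappa)^2\big)\,.
$$

\begin{theorem}
\label{theo-Main}
For every non-degenerate balanced hyperbolic critical point there is a constant $\zeta\in\CM$, given by \eqref{eq-zeta} below, such that
\begin{equation}
\label{eq-Main}
\gamma^\eps-i\rho^\eps=\frac{\sigma^2}{L+\zeta}+R^\eps\,,\qquad R^\eps=\Oo(L^{-3})\,.
\end{equation}
Moreover:
\begin{itemize}
\item[{\rm(i)}] If Cram\'er's condition $\limsup_{|k|\to\infty}|\EM\,\kappa^{ik}|<1$ holds, then $R^\eps=\Oo(\eps^\delta)$ for some $\delta>0$.
\item[{\rm(ii)}] If $\log\kappa$ is non-arithmetic, namely not supported by any lattice $h\ZM$, then $R^\eps=o(L^{-3})$.
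\item[{\rm(iii)}] If $\log\kappa$ is arithmetic, then $R^\eps=\Pi(L)L^{-3}+\Oo(L^{-4})$ with a continuous periodic function $\Pi$.
\item[{\rm(iv)}] If $a=0$, $b=1$ and $\log\kappa=\pm h_0$ with $h_0\geq1$, then $\Re\Pi$ is not constant. Hence the error $\Oo(L^{-3})$ for $\gamma^\eps$ cannot be improved in general, whatever the choice of $\zeta$.
\end{itemize}
\end{theorem}

The constant is
\begin{equation}
\label{eq-zeta}
\zeta=\frac{\zeta_0+\zeta_\infty}{2}\,,\qquad \zeta_j=\frac{\EM(\ell_j^2)}{2\,\EM(\ell_j)}-\EM\log|W_j|+\frac{i\pi}{2}\,\EM\sgn(W_j)\,.
\end{equation}
Here $\ell_0$ and $\ell_\infty$ are the strict descending ladder heights of the random walks with steps $2\log\kappa$ and $-2\log\kappa$ respectively, and $W_j$ is a random variable built from $\phi_j$ in Section~\ref{sec-Ladder}. If the additive term of $\phi_j$ has a fixed sign, then $W_j$ has that sign. Thus $\Im\zeta=\frac\pi2$ for the rotating type and $\Im\zeta=0$ for the confined type.

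\vspace{.2cm}

The main theorem of \cite{DSS2} states that $\gamma^\eps=\sigma^2L^{-1}+\Oo(L^{-2}\log(L)^3)$ for compactly supported variables of rotating type. The same is shown there for the confined type, and all other critical points are left open. Theorem~\ref{theo-Main} covers these, removes the logarithmic factor and determines the next terms. Finer results were available for the random field Ising chain, which is the case $a=0$, $b=1$. For this model, Giacomin and Greenblatt \cite{GG} proved \eqref{eq-Main} with a real constant and error $\Oo(\eps^\delta)$ when $\log\kappa$ has exponential moments and a H\"older density. They used a construction of Derrida and Hilhorst \cite{DH}, and exactly solvable cases go back to \cite{NL}. Collin, Giacomin, Greenblatt and Hu \cite{CGGH} only require that some convolution power of the law has a density, and Collin \cite{Col1,Col2} identified the two constants. Part (i) contains this formula under a weaker condition. Part (iv) shows that it becomes false at third order for a binary field. In the unbalanced regime, log-periodic terms for binary disorder already appear in \cite{DH}.

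\vspace{.2cm}

The standard example of rotating type is the random hopping model $(H\psi)_n=-t_{n+1}\psi_{n+1}-t_n\psi_{n-1}$ with i.i.d.\ $t_n>0$. Its two-site transfer matrix at energy $\eps$ has the form \eqref{eq-T} with $\kappa=t_2/t_1$, $a-b=1$ and $a+b=t_2^{-2}$. By oscillation theory, ${\cal N}^\eps=\rho^\eps/2\pi$ is the number of states per site in $[0,\eps]$. If $\log t_1$ has an exponential moment and satisfies Cram\'er's condition, then Theorem~\ref{theo-Main} gives, with $\zeta'=\Re\zeta$,
$$
\gamma^\eps=\frac{\sigma^2\,(L+\zeta')}{(L+\zeta')^2+\frac{\pi^2}{4}}+\Oo(\eps^\delta)\,,\qquad
{\cal N}^\eps=\frac{\sigma^2}{4(L+\zeta')^2+\pi^2}+\Oo(\eps^\delta)\,.
$$
The second expression has the shape found by Dyson \cite{Dys} for gamma distributed $t_n^2$. For general distributions, the leading term of ${\cal N}^\eps$ is due to Kotowski and Vir\'ag \cite{KV}, and the error $\Oo(L^{-3}\log(L)^3)$ was obtained in \cite{DSS1}.

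\vspace{.2cm}

The proof also describes the Furstenberg measure $\mu^\eps$, viewed as a measure in the Dyson-Schmidt variable $x=-\cot\theta$. Set $z=L^{-1}\log|x|$.

\begin{theorem}
\label{theo-Measure}
In the setting of Theorem~\ref{theo-Main}, let $\psi\in C_c^\infty((-1,1))$ and $\nu\in\{-,+\}$. Then
$$
\int_{\nu x>0}\psi(z)\,d\mu^\eps=\frac12\int_{-1}^1\psi(z)\Big[\frac{1-z}{2}\,\PM(\nu W_0>0)+\frac{1+z}{2}\,\PM(\nu W_\infty<0)\Big]dz+\Oo(L^{-1})\,.
$$
\end{theorem}

The triangular and uniform densities of \cite{DSS2} are the extreme cases of this trapezoid.

\vspace{.2cm}

Let us outline the argument. Near $x=0$ and $x=\infty$, the rescaled dynamics is close to the affine recursions \eqref{eq-Affine}. In between, $\log|x|$ is close to a random walk. Section~\ref{sec-Poisson} solves $\EM K(\phi_j(X))-K(X)=4\sigma^2$ by a function $K$ that is holomorphic in the upper half-plane and grows like a squared logarithm. In Sections~\ref{sec-Measure} and~\ref{sec-Lyap}, the two solutions are tested against $\mu^\eps$. Their difference is essentially $4(L+\zeta)\log x$, and the flux of $\log x$ through the middle region is $\gamma^\eps-i\rho^\eps$ up to a sign. No approximate invariant measure and no contraction estimate are needed. Ladder times were applied to critical affine recursions in \cite{BBE,BBD,CGGH}. Complex logarithmic transforms that encode both $\gamma^\eps$ and $\rho^\eps$ are familiar in physics \cite{Nie}, and the use of a quadratic coboundary is taken from \cite{DSS2}.

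\vspace{.2cm}

Finally, Section~\ref{sec-Further} relaxes the two remaining assumptions. In the next result, $\Gamma$ is the common bound on the coefficients introduced in the Main Hypothesis.

\begin{theorem}
\label{theo-Moments}
Replace the moment condition in the Main Hypothesis by $\EM(\log(\Gamma)^2)<\infty$. Then $\gamma^\eps=\sigma^2L^{-1}+o(L^{-1})$. If $\EM(\log(\Gamma)^3)<\infty$, then $\gamma^\eps=\sigma^2L^{-1}+\Oo(L^{-2})$.
\end{theorem}

For the Ising chain, the first claim is due to Collin \cite{Col2}. It is asked in \cite{CGGH} whether the bound $\Oo(L^{-2})$ fails, possibly generically, in the absence of a fifth moment. By the second claim it always holds when there is a third moment. The higher order expansions of \cite{CGGH} under polynomial moments are not recovered here.

\begin{theorem}
\label{theo-Degenerate}
Let $\eps\mapsto T^\eps$ be of the form \eqref{eq-T}, possibly degenerate, and holomorphic with a deterministic bound on a fixed complex disc around $0$. Then one of the following holds. Either the matrices have a common invariant line for all small $\eps$ and $\gamma^\eps=\Oo(\eps)$, or there are an integer $n\geq2$ and $\zeta\in\CM$ such that \eqref{eq-Main} and {\rm (i)--(iii)} hold with $L$ replaced by $\frac n2L$.
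\end{theorem}

\section{The dynamics near a critical point}
\label{sec-Dyn}

This section fixes the assumptions and compares the projective dynamics with the maps \eqref{eq-Affine}.

\subsection{Assumptions and Furstenberg formula}
\label{sec-Hyp}

The overall sign in \eqref{eq-T} is dropped from now on. The following form is slightly more general than \eqref{eq-T}, which is the case $\lambda=1$.

\vspace{.2cm}

\noindent{\bf Main Hypothesis:} {\it For some $\lambda\in(0,1]$ and all small $\eps>0$,
\begin{equation}
\label{eq-Form}
T^\eps=\begin{pmatrix}1+\eps^\lambda A_{11}&\eps(b-a+\eps^\lambda A_{12})\\ \eps(b+a+\eps^\lambda A_{21})&1+\eps^\lambda A_{22}\end{pmatrix}\begin{pmatrix}\kappa&0\\0&\kappa^{-1}\end{pmatrix}\in{\rm SL}(2,\RM)\,.
\end{equation}
Only the $A_{jk}$ may depend on $\eps$. The variables $\kappa,\kappa^{-1},|a|,|b|,|A_{jk}|$ are bounded by a random variable $\Gamma\geq e$ which does not depend on $\eps$. One has $\EM\log\kappa=0$, $\kappa$ is not constant, and the critical point is non-degenerate. Finally, $\EM(\Gamma^t)<\infty$ for some $t>0$.}

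\vspace{.2cm}

\noindent{\bf Notations and conventions:} Constants $C$ do not depend on $\eps$. The letter $\delta$ denotes a positive constant that may decrease from line to line, so that powers of $L$ are absorbed in $\Oo(\eps^\delta)$. Statements containing $\alpha$ hold for all sufficiently small $\alpha>0$. We write $\HM$ for the open upper half-plane and
$$
\la X\ra=1+|X|\,,\qquad d(X,X')=\frac{|X-X'|}{\min\{\la X\ra,\la X'\ra\}}\,,\qquad \Lg X=\log(-iX)\,,
$$
with the principal branch for $X\in\overline\HM\setminus\{0\}$. For real $X$ one has $\Lg X=\log|X|-\frac{i\pi}2\sgn X$ and $\Lg(-1/X)=-\Lg X$. The class $\Pp$ consists of the functions $p:\RM\setminus\{0\}\to\CM$ such that $p(\kappa^2\,\cdot)=p$ almost surely and $t\mapsto p(\pm e^t)$ is bounded and H\"older continuous. It is invariant under dilations and under $x\mapsto-1/x$. Estimates involving $p\in\Pp$ depend on $p$ only through its H\"older exponent and norm.

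\vspace{.2cm}

Let $e_\theta=(\cos\theta,\sin\theta)^T$. Define the continuous increasing map $\Ss:\RM\to\RM$ by $T^\eps e_\theta=\|T^\eps e_\theta\|\,e_{\Ss(\theta)}$ and $\Ss(0)\in(-\pi,\pi]$. Then $\Ss(\theta+\pi)=\Ss(\theta)+\pi$ and $|\Ss(\theta)-\theta|\leq2\pi$. The Pr\"ufer phases are $\theta_n=\Ss_n(\theta_{n-1})$. In the following, $\mu^\eps$ is any stationary probability measure on the projective line, and all estimates are uniform in this choice. Set
\begin{equation}
\label{eq-Omega}
\Omega^\eps=\int\EM\big[\log\|T^\eps e_\theta\|-i(\Ss(\theta)-\theta)\big]\,d\mu^\eps\,.
\end{equation}
Two orbits that start within distance $\pi$ stay within distance $\pi$, so $\Im\Omega^\eps=-\rho^\eps$ for every $\mu^\eps$. By Furstenberg and Kifer \cite{FK}, $\gamma^\eps$ is the maximum of $\Re\Omega^\eps$ over all stationary measures as soon as $\EM\log\|T^\eps\|<\infty$. It therefore suffices to compute $\Omega^\eps$.

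\subsection{Dyson-Schmidt variables}

For a vector $v$ let $x=-v_1/v_2$ and $z=L^{-1}\log|x|\in[-\infty,\infty]$. A hat denotes the image under $T^\eps$, and $\xi=2\log\kappa$. In the variable $X=x/\eps$,
\begin{equation}
\label{eq-Moebius}
\hat X=\frac{(1+\eps^\lambda A_{11})\kappa^2X+a-b-\eps^\lambda A_{12}}{D}\,,\qquad D=1+\eps^\lambda A_{22}-\eps(a+b+\eps^\lambda A_{21})\kappa^2x\,,
\end{equation}
and $\hat v_2=\kappa^{-1}v_2D$. Conjugation by the rotation through $\frac\pi2$ preserves the Main Hypothesis. It exchanges $x$ with $-1/x$, $z$ with $-z$, and $\phi_0$ with $\phi_\infty$. Each statement about $\phi_0$ and $X=x/\eps$ thus has a {\it mirror version} about $\phi_\infty$ and $X=-1/(\eps x)$.

Fix $\beta\in(0,\frac15)$ and set $I_k=[-1+k\beta,1-k\beta]$. Let $\eta=\frac1{10}\min\{\lambda,\beta\}$ and $\Gg=\{\Gamma\leq\eps^{-\eta}\}$. The moment condition gives, for every $k$,
\begin{equation}
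\label{eq-Bad}
\EM\big[(L+\log\Gamma)^k;\Gg^c\big]=\Oo(\eps^\delta)\,.
\end{equation}

\begin{lemma}
\label{lem-Dyn}
For small $\eps$, the following statements and their mirror versions hold uniformly on $\Gg$.
\begin{itemize}
\item[{\rm(i)}] If $z\leq1-\beta$, then $\hat v_2=\kappa^{-1}v_2(1+\Oo(\eps^\delta))$ and $d(\hat X,\phi_0(X))=\Oo(\eps^\delta)$.
\item[{\rm(ii)}] If $z\in I_1$, then $\hat x=e^\xi x(1+\Oo(\eps^\delta))$.
\item[{\rm(iii)}] If $k\in\{1,2,3\}$ and $z$ is to the left of $I_k$, then $\hat z$ and $z+\xi/L$ are to the left of $I_{k+1}$.
\end{itemize}
\end{lemma}

\Proof For $z\leq1-\beta$ one has $D=1+\Oo(\eps^{7\eta})$, and hence $\hat X-\phi_0(X)=\Oo(\eps^{5\eta}\la X\ra)$. As $\la X\ra\leq3\eps^{-3\eta}\la\phi_0(X)\ra$, this gives (i). For $z\in I_1$ one also has $\Gamma^3/|X|\leq\eps^{7\eta}$, which gives (ii). Claim (iii) follows from $\la\hat X\ra\leq C\eps^{-2\eta}\la X\ra$ and $|\xi|/L\leq2\eta<\beta$.
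\EndProof

\begin{lemma}
\label{lem-Atoms}
If a random increasing affine map $\phi$ of $\RM$ has no deterministic fixed point, then its stationary probability measures have no atoms.
\end{lemma}

\Proof Suppose that a stationary measure $\mathfrak m$ has atoms. As $\mathfrak m(\{x\})=\EM\,\mathfrak m(\{\phi^{-1}(x)\})$, the finite set of atoms of maximal mass is almost surely mapped into itself by $\phi^{-1}$. Being increasing, $\phi^{-1}$ fixes each of its points, which is excluded.
\EndProof

\section{The Poisson equation of the boundary dynamics}
\label{sec-Poisson}

In this section $\phi(X)=e^\xi X+B$ is one of the two maps \eqref{eq-Affine}, so here $\xi=\pm2\log\kappa$. Set $Pf(X)=\EM f(\phi(X))$. The aim is Proposition~\ref{prop-Poisson}, which provides the test functions used later.

\subsection{Ladder decomposition}
\label{sec-Ladder}

Let $\phi^{(n)}(X)=e^{\xi_n}X+B_n$ be i.i.d.\ copies of $\phi$ and $S_n=\xi_1+\dots+\xi_n$. Let $\tau_-$ and $\tau_+$ be the first times $n\geq1$ with $S_n<0$ and $S_n\geq0$ respectively. Define
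$$
\phi_-=\phi^{(\tau_-)}\circ\dots\circ\phi^{(1)}\,,\qquad\phi_+=\phi^{(1)}\circ\dots\circ\phi^{(\tau_+)}\,,
$$
where the two orders of composition are opposite. Write $\phi_\pm(X)=e^{\pm\ell_\pm}X+B_\pm$, so that
$$
\ell_\pm=|S_{\tau_\pm}|\,,\qquad B_-=\sum_{k=1}^{\tau_-}e^{S_{\tau_-}-S_k}B_k\,,\qquad B_+=\sum_{k=1}^{\tau_+}e^{S_{k-1}}B_k\,.
$$
Set $m_\pm=\EM(\ell_\pm)>0$ and $P_\pm f(X)=\EM f(\phi_\pm(X))$. Item (ii) below is the Wiener-Hopf factorization \cite[Chapter XII]{Fel}, written on the affine group.

\begin{lemma}
\label{lem-Ladder}
{\rm(i)} $\EM\,e^{\alpha\ell_\pm}$ and $\EM|B_\pm|^\alpha$ are finite, and $\phi_+$ has no deterministic fixed point.

\noindent{\rm(ii)} On functions of growth $\Oo(\la X\ra^\alpha)$ one has $1-P=(1-P_+)(1-P_-)$. Furthermore,
\begin{equation}
\label{eq-WH}
2m_+m_-=4\sigma^2\,,\qquad 1-\EM\,e^{ik\xi}=\big(1-\EM\,e^{ik\ell_+}\big)\big(1-\EM\,e^{-ik\ell_-}\big)\,.
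\end{equation}
\end{lemma}

\Proof (i) All exponentials in the sums for $B_\pm$ are at most $1$. Hence $e^{\ell_\pm}$ and $|B_\pm|$ are bounded by $2\sum_{k\leq\tau_\pm}\Gamma_k^2$. A centered walk of finite variance satisfies $\PM(\tau_\pm>n)=\Oo(n^{-1/2})$ \cite[XII.7, XVIII.5]{Fel}. Therefore
$$
\PM\Big(\sum_{k\leq\tau_\pm}\Gamma_k^2>u\Big)\leq Cn^{-1/2}+n\,\PM(\Gamma^2>u/n)\,.
$$
Choosing $n$ as a small power of $u$ gives a polynomial tail bound.

Suppose that $\phi_+$ almost surely fixes $x_*$. On $\{\xi_1\geq0\}$ one has $\phi_+=\phi^{(1)}$, so $\phi$ fixes $x_*$ on $\{\xi\geq0\}$. Given $\phi^{(1)}$ with $\xi_1<0$, all of $\xi_2,\dots,\xi_{\tau_+}$ are positive with positive probability, and then $\phi_+(x_*)=\phi^{(1)}(x_*)$. So $\phi$ fixes $x_*$ almost surely, a contradiction.

(ii) Let $\Phi_n=\phi^{(n)}\circ\dots\circ\phi^{(1)}$ and $M_n=\min_{0<k<n}S_k$, with $M_1=\infty$. Let $f\geq0$ be a function on the affine group. Reversing the order of the first $n$ steps in the case of $\phi_+$, one finds
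$$
\EM f(\phi_-)=\sum_{n\geq1}\EM[f(\Phi_n);M_n\geq0>S_n]\,,\qquad \EM f(\phi_+)=\sum_{n\geq1}\EM[f(\Phi_n);M_n>S_n\geq0]\,.
$$
The sum of the two is $\sum_n\EM[f(\Phi_n);M_n\geq0,\,M_n>S_n]$, and its term $n=1$ is $\EM f(\phi)$. For $n\geq2$, split according to the first index $k$ at which $M_n$ is attained. The event becomes
$$
\{S_1,\dots,S_{k-1}>S_k\geq0\}\cap\{S_{k+1},\dots,S_{n-1}\geq S_k>S_n\}\,.
$$
Summing over $k$ and $n$ yields $\EM f(\phi_-\circ\phi_+)$ with independent factors. Thus
$$
\EM f(\phi_+)+\EM f(\phi_-)=\EM f(\phi)+\EM f(\phi_-\circ\phi_+)\,,
$$
which is the factorization. For \eqref{eq-WH}, apply this identity to $s^2$ and to $e^{iks}$, where $s$ is the logarithm of the slope.
\EndProof

The affine maps $\phi_-$ and $\varphi(Y)=e^{-\ell_+}(Y+B_+)$ have slopes at most $1$, and the $\alpha$-th moments of these slopes are less than $1$. For either map, the composition of $n$ i.i.d.\ copies, with each new copy acting first, has the form
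\begin{equation}
\label{eq-Backward}
\Psi_n(X)=e^{-H_n}X+Y_n\,,
\end{equation}
where $H_n$ is a sum of $n$ ladder heights. Comparison with a geometric series shows that $Y_n$ converges almost surely and that $\bar Y=\sup_n|Y_n|$ has a finite $\alpha$-th moment. Denote the limit by $Y_-$ for $\phi_-$ and by $Y_+$ for $\varphi$. Its law is stationary for the respective map. Taking $Y_+$ and $Y_-$ independent, set
$$
W=Y_++Y_-\,,\qquad \zeta_\phi=\frac{\EM(\ell_-^2)}{2m_-}-\EM\Lg W\,.
$$
For $\phi=\phi_j$, the quantities $\ell_-$, $W$, $\zeta_\phi$ are the $\ell_j$, $W_j$, $\zeta_j$ of \eqref{eq-zeta}. The next lemma is a version of Guivarc'h's regularity theorem \cite{Gui}. It shows in particular that $\Lg W$ is integrable.

\begin{lemma}
\label{lem-Regular}
One has $\sup_{X\in\overline\HM}\EM\big(\la X\ra/|X+Y_+|\big)^\alpha<\infty$.
\end{lemma}

\Proof Since $\varphi(Y)=-\phi_+^{-1}(-Y)$, Lemmata~\ref{lem-Atoms} and~\ref{lem-Ladder} show that $Y_+$ has no atoms. Consider \eqref{eq-Backward} for $\varphi$. For $x\in\RM$, the sequence $x_n=\Psi_n^{-1}(x)=e^{H_n}(x-Y_n)$ is a Markov chain, and
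$$
\frac{\la x\ra}{\la x_n\ra}\leq\min\Big\{\la\bar Y\ra,\;e^{-H_n}\frac{\la x\ra}{|x-Y_n|}\Big\}\,.
$$
If $n\to\infty$ and $x$ runs through a sequence converging in $\RM\cup\{\infty\}$, then the right side tends to $0$ almost surely. By dominated convergence and compactness, there is an $N$ with $\EM\la x_N\ra^{-\alpha}\leq\frac12\la x\ra^{-\alpha}$ for all $x$. Hence $\EM\la x_n\ra^{-\alpha}\leq2^{-k}$ for $n=kN$.

Now $Y_+=\Psi_n(Y')$ with a copy $Y'$ of $Y_+$ independent of $\Psi_n$, so $|Y_+-x|=e^{-H_n}|Y'-x_n|$. Consequently
$$
\PM(|Y_+-x|\leq s)\leq\PM(e^{H_n}>s^{-1})+\PM(\la x_n\ra\leq2+|Y'|)\leq C^ks^\alpha+C\,2^{-k}\,.
$$
Taking for $k$ a small multiple of $\log(s^{-1})$ gives the bound $Cs^\delta$, uniformly in $x$. So $|X+Y_+|^{-1}$ has small moments that are bounded uniformly in $X\in\overline\HM$. The claim follows from $\la X\ra/|X+Y_+|\leq1+\la Y_+\ra/|X+Y_+|$ and the Cauchy-Schwarz inequality.
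\EndProof

\subsection{Construction of solutions}

Two cases are treated simultaneously. In case (L), $X$ ranges over $\overline\HM$. In case (P), $X$ ranges over $\RM$ and a function $p\in\Pp$ is given. Set
$$
\begin{array}{lllll}
{\rm(L)}\quad& g=\Lg\,,\;& m=2m_-\,,\;& c_g=4\sigma^2\,,\;& q(X)=(\Lg X+\zeta_\phi)^2\,,\\[.1cm]
{\rm(P)}& g=p\,,& m=m_-\,,& c_g=0\,,& q(X)=\log|X|\,\big(p(X)-\EM\,p(W)\big)\,.
\end{array}
$$
In both cases, direct computation gives
\begin{equation}
\label{eq-q}
\EM\,q(e^\xi X)-q(X)=c_g\,,\qquad q(X)-\EM\,q(e^{-\ell_-}X)=m\big(g(X)-\EM\,g(W)\big)\,.
\end{equation}

\begin{proposition}
\label{prop-Poisson}
In both cases there is a function $K$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] $|K(X)-K(X')|\leq C\log(2+|X|)\,d(X,X')^\alpha$.
\item[{\rm(ii)}] $PK-K=c_g$.
\item[{\rm(iii)}] For $|X|\geq1$, the function $r=K-q$ is bounded and $\EM\,r(e^\xi X)-r(X)=\Oo(|X|^{-\delta})$.
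\item[{\rm(iv)}] In case {\rm(L)} there is $p_\phi\in\Pp$ such that $r(X)-p_\phi(X)\to0$ as $X\to\pm\infty$. If $\xi$ is non-arithmetic, then $p_\phi$ is constant. If $\xi$ is arithmetic or satisfies Cram\'er's condition, then the difference is $\Oo(|X|^{-\delta})$.
\end{itemize}
\end{proposition}

\Proof In both cases $|g(u)-g(u')|\leq C\big(|u-u'|/\min\{|u|,|u'|\}\big)^\alpha$. By Lemma~\ref{lem-Regular} and the Cauchy-Schwarz inequality, the function $G(X)=\EM\,g(X+Y_+)$ therefore satisfies
\begin{equation}
\label{eq-G}
|G(X)-G(X')|\leq C\,d(X,X')^\alpha\,,\qquad |G(X)-g(X)|\leq C|X|^{-\alpha}\;\;\mbox{ for }|X|\geq1\,.
\end{equation}
With $\Psi_n$ as in \eqref{eq-Backward} for $\phi_-$, define
\begin{equation}
\label{eq-K}
K(X)=m\sum_{n\geq0}\big(\EM\,G(\Psi_n(X))-\EM\,G(Y_-)\big)\,.
\end{equation}
By stationarity of $Y_-$ and \eqref{eq-G}, the $n$-th term is bounded by $C\la X\ra^\alpha(\EM\,e^{-\alpha\ell_-})^n$. So the series converges locally uniformly, $K$ is holomorphic on $\HM$ in case (L), and
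\begin{equation}
\label{eq-KMinus}
(1-P_-)K=m\big(G-\EM\,g(W)\big)\,.
\end{equation}

(i) Let $R=\min\{|X|,|X'|\}$. From $\la e^{-H_n}X\ra\leq\la\bar Y\ra\la\Psi_n(X)\ra$ one gets
$$
d(\Psi_n(X),\Psi_n(X'))\leq\la\bar Y\ra\,d(X,X')\,\min\{1,e^{-H_n}\la R\ra\}\,.
$$
Insert this in \eqref{eq-G} and \eqref{eq-K}, apply the Cauchy-Schwarz inequality, and use
$$
\sum_{n\geq0}\min\big\{1,(\EM\,e^{-2\alpha\ell_-})^n\la R\ra^{2\alpha}\big\}^{1/2}\leq C\log(2+R)\,.
$$

(ii) With $Y_+$ independent of $\phi_+$, one has $\phi_+(X)+Y_+=e^{\ell_+}(X+\varphi(Y_+))$, and $\varphi(Y_+)$ has the law of $Y_+$. Hence $P_+G=G+m_+$ in case (L) and $P_+G=G$ in case (P). Now combine \eqref{eq-KMinus} with Lemma~\ref{lem-Ladder}(ii).

(iii) As $d(Z+B,Z)\leq\la B\ra^2/\la Z\ra$, item (i) gives for $|X|\geq1$
\begin{equation}
\label{eq-DropB}
PK(X)-\EM K(e^\xi X)=\Oo(|X|^{-\delta})\,,\qquad P_-K(X)-\EM K(e^{-\ell_-}X)=\Oo(|X|^{-\delta})\,.
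\end{equation}
The first bound, (ii) and \eqref{eq-q} prove the second claim in (iii).

For the boundedness, regularize $q$ at the origin. Let $\tilde q(X)=q(X+i)$ in case (L), and $\tilde q(X)=q(X)\one[|X|\geq1]$ in case (P). Then $|\tilde q(X)-q(X)|\leq C|X|^{-\alpha}$ for all $X\neq0$. Put
$$
\tilde r=K-\tilde q\,,\qquad f(X)=\tilde r(X)-\EM\,\tilde r(e^{-\ell_-}X)\,.
$$
For $|X|\geq1$, the equations \eqref{eq-q}, \eqref{eq-G}, \eqref{eq-KMinus} and \eqref{eq-DropB} give $f(X)=\Oo(|X|^{-\delta})$. For $|X|\leq1$, item (i) gives $f(X)=\Oo(|X|^\delta)$. Let $U=\sum_{n\geq0}\PM(H_n\in\cdot\,)$ be the renewal measure of $\ell_-$. Iterating the definition of $f$, and using the continuity of $\tilde r$ at $0$, one obtains
\begin{equation}
\label{eq-Renewal}
\tilde r(X)=\tilde r(0)+\int f(e^{-t}X)\,U(dt)\,.
\end{equation}
The $U$-measure of unit intervals is bounded, so $\tilde r$ is bounded.

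(iv) Let $f_\pm(t)=f(\pm e^t)$. By (i), $|f_\pm(t)-f_\pm(t')|\leq C\la t\ra|t-t'|^\alpha$ for $|t-t'|\leq1$. Taking a geometric mean with $|f_\pm(t)|\leq Ce^{-\delta|t|}$ improves this to
\begin{equation}
\label{eq-fHoelder}
|f_\pm(t)-f_\pm(t')|\leq Ce^{-\delta|t|}\,|t-t'|^\delta\,,\qquad |t-t'|\leq1\,.
\end{equation}
Since $\ell_-$ is a sum of steps $\xi_n$, equation \eqref{eq-WH} shows that $\ell_-$ is arithmetic exactly when $\xi$ is, and then with the same span $h$. It also shows that Cram\'er's condition implies $\liminf_{|k|\to\infty}|1-\EM\,e^{ik\ell_-}|>0$. For a variable $\ell_-$ with an exponential moment, Stone's theorem \cite{Sto} states that
$$
U(\{nh\})=\frac{h}{m_-}+\Oo(e^{-\delta n})\qquad\mbox{and}\qquad U([0,t])=\frac{t}{m_-}+\frac{\EM(\ell_-^2)}{2m_-^2}+\Oo(e^{-\delta t})
$$
hold in the arithmetic case and under this $\liminf$ condition respectively.

In the arithmetic case, \eqref{eq-Renewal} thus gives the claim with $p_\phi(X)=\tilde r(0)+\frac h{m_-}\sum_{n\in\ZM}f(e^{nh}X)$. This function lies in $\Pp$ by \eqref{eq-fHoelder}.

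In the non-arithmetic case, the key renewal theorem \cite[XI.1]{Fel} gives $\tilde r(\pm e^y)\to\tilde r(0)+m_-^{-1}\int f_\pm(t)\,dt$ as $y\to\infty$. The function $f$ is holomorphic on $\HM$, continuous up to the boundary, and decays like a power at $0$ and $\infty$. Cauchy's theorem for $f(X)/X$ shows that $\int f_+=\int f_-$, so the two limits agree.

Under Cram\'er's condition, mollify $f_\pm$ at scale $s\leq1$. By \eqref{eq-fHoelder}, this changes the integral in \eqref{eq-Renewal} by $\Oo(s^\delta)$. The mollified function has derivative $\Oo(s^{-1}e^{-\delta|t|})$. Integration by parts and Stone's theorem show that $\tilde r(\pm e^y)$ differs from its limit by $\Oo(s^\delta+s^{-1}e^{-\delta y})$. Choose $s=e^{-\delta y/2}$.
\EndProof

\section{Estimates on the Furstenberg measure}
\label{sec-Measure}

This section converts the solutions of Section~\ref{sec-Poisson} into identities for $\mu^\eps$ and proves Theorem~\ref{theo-Measure}. From here on, $\xi=2\log\kappa$ again.

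\subsection{The flux through the middle region}

A {\it cutoff} is a smooth function $\chi:\RM\to\RM$, independent of $\eps$, whose derivative is supported in $I_4$. An $\eps$-dependent function $f$ on $\RM\setminus\{0\}$ is {\it tame} if $|f(x)|\leq C(L+|\log|x||)^2$ everywhere and $|f(e^tx)-f(x)|\leq CL^2|t|^\alpha$ for $z\in I_1$ and $|t|\leq1$. By Proposition~\ref{prop-Poisson}, the functions $K$, $q$, $r$ are tame when evaluated at $x/\eps$ or $-1/(\eps x)$. Define the flux
$$
J_\chi[f]=\int\EM\big[\big(\chi(z+\xi/L)-\chi(z)\big)\,f(e^\xi x)\big]\,d\mu^\eps\,.
$$
Here and below, a product with a vanishing cutoff factor is read as $0$. The integrand vanishes unless $|z+\xi/L|\leq1+|\xi|/L$, so it is $\Oo((L+\log\Gamma)^2)$ for tame $f$. By \eqref{eq-Bad}, restricting to $\Gg$ costs $\Oo(\eps^\delta)$. On $\Gg$ only $z\in I_3$ contributes, and Lemma~\ref{lem-Dyn} gives
\begin{equation}
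\label{eq-FluxTrue}
J_\chi[f]=\int\EM\big[\big(\chi(\hat z)-\chi(z)\big)f(\hat x);\Gg\big]\,d\mu^\eps+\Oo(\eps^\delta)\,.
\end{equation}
For an affine function $w$ and $p\in\Pp$, Taylor's formula and $\EM\,\xi=0$ yield
\begin{equation}
\label{eq-Taylor}
J_\chi[w(z)p(x)]=\frac{2\sigma^2}{L^2}\int(w\chi)''(z)\,p(x)\,d\mu^\eps+\Oo(L^{-3})\,.
\end{equation}

\begin{lemma}
\label{lem-Flux}
Let $\chi$ be a cutoff with $\chi(\infty)=0$, and let $K$ be as in Proposition~\ref{prop-Poisson} for $\phi_0$. Then
$$
J_\chi[K(x/\eps)]=-c_g\int\chi(z)\,d\mu^\eps+\Oo(\eps^\delta)\,.
$$
The same holds for $\phi_\infty$ and $K(-1/(\eps x))$ if $\chi(-\infty)=0$. For every cutoff, $J_\chi[1]=\Oo(\eps^\delta)$.
\end{lemma}

\Proof The function $\chi(z)K(X)$, with $X=x/\eps$, is $\Oo(L^2)$. By stationarity, its increment has mean zero, and $\Gg^c$ contributes $\Oo(\eps^\delta)$ to this mean. On $\Gg$ the increment equals
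$$
\chi(z)\big(K(\hat X)-K(X)\big)+\big(\chi(\hat z)-\chi(z)\big)K(\hat X)\,.
$$
In the first term, $\hat X$ can be replaced by $\phi_0(X)$ at a cost $\Oo(\eps^\delta)$, by Lemma~\ref{lem-Dyn}(i) and Proposition~\ref{prop-Poisson}(i). Its expectation on $\Gg$ is then $c_g\chi(z)+\Oo(\eps^\delta)$, by Proposition~\ref{prop-Poisson}(ii) and \eqref{eq-Bad}. The second term is evaluated by \eqref{eq-FluxTrue}. The second claim is the mirror version. The last one follows from \eqref{eq-FluxTrue} and stationarity.
\EndProof

The next lemma is a Caccioppoli inequality. It gains a factor $L^{-1}$ over the trivial bound and needs no arithmetic assumption.

\begin{lemma}
\label{lem-Caccioppoli}
Let $r$ be tame. Suppose that $|r(x)|\leq M\leq C$ and $\EM\,r(e^\xi x)-r(x)=\Oo(\eps^\delta)$ for $z\in I_1$. Then $J_\chi[r]=\Oo(ML^{-2}+\eps^\delta)$.
\end{lemma}

\Proof Write $\Delta f=f(e^\xi x)-f(x)$ and ${\bf E}[\,\cdot\,]=\int\EM[\,\cdot\,;\Gg]\,d\mu^\eps$. Let $0\leq\psi\leq1$ be a smooth function of $z$, equal to $1$ on $I_4$ and supported in $I_3$. On $\Gg$, all terms below vanish unless $z\in I_2$, and then $z+\xi/L\in I_1$. Stationarity and Lemma~\ref{lem-Dyn}(ii),(iii) give ${\bf E}\,\Delta(\psi^2|r|^2)=\Oo(\eps^\delta)$. Expand
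$$
\Delta(\psi^2|r|^2)=\psi^2|\Delta r|^2+2\psi^2\Re(\bar r\,\Delta r)+|r|^2\,\Delta(\psi^2)+\Delta(\psi^2)\,\Delta(|r|^2)\,.
$$
The second term has mean $\Oo(\eps^\delta)$ by hypothesis. The third has mean $\Oo(M^2L^{-2}+\eps^\delta)$ because $\xi$ is centered. For the fourth, use $|\Delta(\psi^2)|\leq C(\psi|\xi|L^{-1}+\xi^2L^{-2})$ and $|\Delta(|r|^2)|\leq2M|\Delta r|\leq4M^2$. These bound it by $\frac12\psi^2|\Delta r|^2+CM^2\xi^2L^{-2}$. Altogether,
$$
{\bf E}\big[\psi^2|\Delta r|^2\big]=\Oo(M^2L^{-2}+\eps^\delta)\,.
$$
Finally, on $\Gg$ one has $\Delta\chi\cdot r(e^\xi x)=L^{-1}\chi'(z)\,\xi\,\big(r(x)+\Delta r\big)+\Oo(M\xi^2L^{-2})$. The term containing $r(x)$ has mean $\Oo(\eps^\delta)$. The term containing $\Delta r$ is bounded by the Cauchy-Schwarz inequality, since $|\chi'|\leq C\psi$.
\EndProof

For the rest of Sections~\ref{sec-Measure} and~\ref{sec-Lyap}, $\chi$ is a fixed cutoff with $\chi(-\infty)=1$ and $\chi(\infty)=0$. For $j\in\{0,\infty\}$, let $K_j$, $r_j$, $p_j$ be the functions of Proposition~\ref{prop-Poisson} for $\phi_j$ in case (L). Set
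$$
r^\eps(x)=r_0(x/\eps)-r_\infty(-1/(\eps x))\,,\qquad p^\eps(x)=p_0(x/\eps)-p_\infty(-1/(\eps x))\,.
$$
For $z\in I_1$, both arguments have modulus at least $\eps^{-\beta}$. So Lemma~\ref{lem-Caccioppoli} applies to $r^\eps$ and to $r^\eps-p^\eps$.

\begin{lemma}
\label{lem-Key}
One has
$$
-(L+\zeta)\,J_\chi[\Lg]=\sigma^2+\tfrac14J_\chi[r^\eps]+\Oo(\eps^\delta)=\sigma^2+\Oo(L^{-2})\,.
$$
\end{lemma}

\Proof Apply Lemma~\ref{lem-Flux} to $K_0$ with the cutoff $\chi$, and to $K_\infty$ with the cutoff $\chi-1$. As $J_{\chi-1}=J_\chi$, subtracting gives
$$
J_\chi\big[K_0(x/\eps)-K_\infty(-1/(\eps x))\big]=-4\sigma^2+\Oo(\eps^\delta)\,.
$$
The function in brackets is
$$
(L+\Lg x+\zeta_0)^2-(L-\Lg x+\zeta_\infty)^2+r^\eps(x)=2(L+\zeta)\,(2\Lg x+\zeta_0-\zeta_\infty)+r^\eps(x)\,.
$$
Since $J_\chi[1]=\Oo(\eps^\delta)$, this proves the first equality. The second is Lemma~\ref{lem-Caccioppoli}.
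\EndProof

\subsection{The trapezoidal density}

For $p\in\Pp$ let $M_0(p)=\EM\,p(\eps W_0)$ and $M_\infty(p)=\EM\,p(-1/(\eps W_\infty))$. Theorem~\ref{theo-Measure} is the case $p(x)=\one[\nu x>0]$ of the following result, with $\beta$ chosen small enough.

\begin{proposition}
\label{prop-Measure}
For $p\in\Pp$ and smooth $\psi$ supported in $I_4$,
$$
\int\psi(z)\,p(x)\,d\mu^\eps=\frac12\int\psi(z)\Big[\frac{1-z}2\,M_0(p)+\frac{1+z}2\,M_\infty(p)\Big]dz+\Oo(L^{-1})\,.
$$
\end{proposition}

\Proof First let $p=1$. If $\int\psi\,dz=0$, then $\psi$ is the second derivative of a cutoff. So \eqref{eq-Taylor} and the last claim of Lemma~\ref{lem-Flux} give $\int\psi\,d\mu^\eps=\Oo(L^{-1})$. It remains to check one function with non-zero integral. Take $\psi=(z\chi)''$, whose integral is $-1$. Lemma~\ref{lem-Key} gives $LJ_\chi[z]=\Re J_\chi[\Lg]=-\sigma^2L^{-1}+\Oo(L^{-2})$. By \eqref{eq-Taylor}, $\int\psi\,d\mu^\eps=-\frac12+\Oo(L^{-1})$, as claimed.

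For general $p$, let $u$ solve $u''=\psi$ with $u(\pm1)=0$. Then $u$ is affine on each side of $I_4$. Hence $\chi_0=\chi u/(1+z)$ is a cutoff with $\chi_0(\infty)=0$. Let $K$ be the solution of case (P) for $\phi_0$ and the function $X\mapsto p(\eps X)$, so that
$$
K(x/\eps)=L(1+z)\big(p(x)-M_0(p)\big)+r(x/\eps)\,.
$$
Lemma~\ref{lem-Flux} gives $J_{\chi_0}[K(x/\eps)]=\Oo(\eps^\delta)$, and Lemma~\ref{lem-Caccioppoli} gives $J_{\chi_0}[r(x/\eps)]=\Oo(L^{-2})$. By \eqref{eq-Taylor} and the case $p=1$,
$$
\int(\chi u)''\,p\,d\mu^\eps=M_0(p)\int(\chi u)''\,d\mu^\eps+\Oo(L^{-1})=-\tfrac12\,u'(-1)\,M_0(p)+\Oo(L^{-1})\,.
$$
The mirror version is $\int((1-\chi)u)''p\,d\mu^\eps=\frac12u'(1)M_\infty(p)+\Oo(L^{-1})$. Add the two and insert $\pm u'(\pm1)=\int\frac{1\pm z}2\psi(z)\,dz$.
\EndProof

\section{Asymptotics of Lyapunov exponent and rotation number}
\label{sec-Lyap}

This section proves Theorem~\ref{theo-Main}. The first step expresses \eqref{eq-Omega} as a flux.

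\begin{lemma}
\label{lem-OmegaFlux}
One has $\Omega^\eps=-J_\chi[\Lg]+\Oo(\eps^\delta)$.
\end{lemma}

\Proof Consider vectors $v=\|v\|e_\theta$ together with a lifted phase $\theta\in\RM$, on which $T^\eps$ acts through $\Ss$. For $n\in\ZM$ set
$$
\begin{array}{ll}
\Lambda_0(v)=\log|v_2|-i\pi(n+\tfrac12)\quad&\mbox{if }\;|\theta-(n+\tfrac12)\pi|<\tfrac\pi2\,,\\[.1cm]
\Lambda_\infty(v)=\log|v_1|-i\pi n&\mbox{if }\;|\theta-n\pi|<\tfrac\pi2\,.
\end{array}
$$
Where both are defined, $\Lambda_\infty-\Lambda_0=\Lg x$. The function $\Theta=\chi(z)\Lambda_0+(1-\chi(z))\Lambda_\infty$ differs from $\log\|v\|-i\theta$ by a $\pi$-periodic function of $\theta$ of size $\Oo(L)$. By stationarity,
$$
\Omega^\eps=\int\EM\big[\Theta(\hat v)-\Theta(v)\big]\,d\mu^\eps\,.
$$
The increment is $\Oo(L+\log\Gamma)$, so $\Gg^c$ contributes $\Oo(\eps^\delta)$. On $\Gg$ the increment equals
$$
\chi(z)\big(\Lambda_0(\hat v)-\Lambda_0(v)\big)+(1-\chi(z))\big(\Lambda_\infty(\hat v)-\Lambda_\infty(v)\big)-\big(\chi(\hat z)-\chi(z)\big)\Lg\hat x\,.
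$$
On $\Gg$, the first factor in \eqref{eq-Form} is $\one+\Oo(\eps^\delta)$ and the second preserves quadrants. Hence $|\Ss(\theta)-\theta|<\pi$. If $\chi(z)\neq0$, then Lemma~\ref{lem-Dyn}(i) shows that $v_2$ keeps its sign. So the index $n$ in $\Lambda_0$ is unchanged, and $\Lambda_0(\hat v)-\Lambda_0(v)=-\log\kappa+\Oo(\eps^\delta)$. In the same way, $\Lambda_\infty(\hat v)-\Lambda_\infty(v)=\log\kappa+\Oo(\eps^\delta)$ if $\chi(z)\neq1$. As $\log\kappa$ is centered, these two terms have mean $\Oo(\eps^\delta)$. The third is evaluated by \eqref{eq-FluxTrue}.
\EndProof

\noindent{\bf Proof} of Theorem~\ref{theo-Main}. By Lemmata~\ref{lem-Key} and~\ref{lem-OmegaFlux}, the remainder in \eqref{eq-Main} is
$$
R^\eps=\frac{J_\chi[r^\eps]}{4(L+\zeta)}+\Oo(\eps^\delta)=\Oo(L^{-3})\,.
$$
Apply Lemma~\ref{lem-Caccioppoli} to $r^\eps-p^\eps$. By Proposition~\ref{prop-Poisson}(iv), one can take $M=o(1)$ in general, and $M=\Oo(\eps^\delta)$ in the arithmetic case and under Cram\'er's condition. In the non-arithmetic case $p^\eps$ is constant, so $J_\chi[p^\eps]=\Oo(\eps^\delta)$. This proves (i) and (ii).

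In the arithmetic case, $p^\eps\in\Pp$ has a H\"older norm that is bounded uniformly in $\eps$. Use \eqref{eq-Taylor} and Proposition~\ref{prop-Measure} with $\psi=\chi''$. Since $\int\chi''dz=0$ and $\int z\chi''dz=1$,
$$
J_\chi[p^\eps]=\frac{\sigma^2}{2L^2}\big(M_\infty(p^\eps)-M_0(p^\eps)\big)+\Oo(L^{-3})\,.
$$
This gives (iii) with
\begin{equation}
\label{eq-Pi}
\Pi(L)=\frac{\sigma^2}{8}\,\EM\Big[p_0\big(-e^{2L}/W_\infty\big)+p_\infty\big(-e^{2L}/W_0\big)-p_0(W_0)-p_\infty(W_\infty)\Big]\,,
\end{equation}
which is continuous and periodic under shifts by the span of $\log\kappa$.

For (iv), let $h=2h_0\geq2$. Then $\phi_\infty(X)=e^{\pm h}X+1$ with equal probabilities, and $\ell_-=h$. The map $\phi_0$ has the law of $X\mapsto-\phi_\infty(-X)$. Hence $W=W_\infty\geq1$, the variable $-W_0$ has the law of $W$, and $p_0(-X)=p_\infty(X)$ for $X>0$.

In \eqref{eq-K} one has $\Psi_n(X)=e^{-nh}X+Y_n$. By \eqref{eq-G}, replacing $Y_n$ by its limit $Y_-$ changes the $n$-th term by $\Oo(e^{-\alpha nh})$, and this change tends to $0$ as $X\to\infty$ for fixed $n$. Therefore, as $X\to+\infty$,
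$$
K_\infty(X)=\EM\,F(\log X-\log W)+o(1)\,,\qquad F(y)=2h\sum_{n\geq0}\log(1+e^{y-nh})\,.
$$
From $F(y+h)-F(y)=2h(y+h)+\Oo(e^{-y})$ it follows that $F(y)=(y+\frac h2)^2+\varpi(y)+o(1)$ as $y\to\infty$, with an $h$-periodic function $\varpi$. Its second derivative is
$$
\varpi''(y)=-2+\frac h2\sum_{n\in\ZM}\cosh^{-2}\Big(\frac{y-nh}{2}\Big)=\sum_{k\in\frac{2\pi}h\ZM\setminus\{0\}}\frac{2\pi k}{\sinh(\pi k)}\,e^{iky}\,.
$$
Thus $p_\infty(X)=\EM\,\varpi(\log X-\log W)$ for $X>0$, up to an additive constant. With an independent copy $W'$ of $W$, formula \eqref{eq-Pi} becomes
$$
\Pi(L)=\frac{\sigma^2}4\,\EM\,\varpi(2L-\log W-\log W')+{\rm const}\,.
$$
No Fourier coefficient of $\varpi$ with $k\neq0$ vanishes. So $\Re\Pi$ can be constant only if $\log W$ is uniformly distributed modulo $h$. As $W\geq1$, this would force $\EM W\geq(e^h-1)/h$.

Let us compute $\EM W$, with $s=e^{-h}$. A simple random walk started at $0$ visits each level $j\geq0$ twice on average before it reaches $-1$. This gives $\EM B_-=\frac{1+s^2}{1-s}$. With probability $\frac12$ one has $(\ell_+,B_+)=(h,1)$. Otherwise $\ell_+=0$ and $B_+$ has conditional mean $\frac{1+s}{1-s}$. Hence
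$$
\EM W=\EM Y_-+\EM Y_+=\frac{1+s^2}{(1-s)^2}+\frac{1+2s-s^2}{(1-s)^2}=\frac{2(1+s)}{(1-s)^2}\,.
$$
This decreases in $h$ and is less than $3.1$ at $h=2$. On the other hand, $(e^h-1)/h$ increases in $h$ and exceeds $3.1$ at $h=2$. So $\Re\Pi$ is not constant.
\EndProof

\section{Heavy tails and degenerate critical points}
\label{sec-Further}

This section proves Theorems~\ref{theo-Moments} and~\ref{theo-Degenerate}. For the former, only $\EM(\log(\Gamma)^2)<\infty$ is assumed, and Sections~\ref{sec-Poisson} to~\ref{sec-Lyap} are not used.

\begin{lemma}
\label{lem-Vague}
Suppose that, along a sequence $\eps\to0$, positive multiples of $\mu^\eps$ converge vaguely in the variable $X=x/\eps$ to a finite measure $\mathfrak m$ on $\RM$. Then $\mathfrak m=0$. The mirror version also holds.
\end{lemma}

\Proof Let $f\geq0$ and $0\leq k\leq1$ be continuous with compact support. Stationarity gives $\int f(X)\,d\mu^\eps\geq\int k(X)\,\EM f(\hat X)\,d\mu^\eps$. By \eqref{eq-Moebius}, $\EM f(\hat X)\to\EM f(\phi_0(X))$ locally uniformly. Pass to the limit and then let $k\uparrow1$. This shows that $\mathfrak m$ dominates its averaged image under $\phi_0$. The total masses agree, so $\mathfrak m$ is stationary.

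If $\mathfrak m\neq0$, normalize it. It has no atoms by Lemma~\ref{lem-Atoms}. The preimage of $[-R,R]$ under $n$ steps is an interval of length $2Re^{-S_n}$, and $\PM(S_n>n^{1/4})\to\frac12$. Hence $\mathfrak m([-R,R])\leq\frac12$ for every $R$, which is impossible.
\EndProof

\noindent{\bf Proof} of Theorem~\ref{theo-Moments}. Introduce
$$
n_1(v)=|v_1|+\eps|v_2|\,,\qquad n_2(v)=|v_2|+\eps|v_1|\,,\qquad u=L+\log(n_1/n_2)\in[0,2L]\,.
$$
Let $\bar u=\min\{u,2L-u\}$, $\Delta_j=\log n_j(\hat v)-\log n_j(v)$ and $\Delta u=\Delta_1-\Delta_2$. Both $T^\eps$ and its inverse have diagonal entries bounded by $2\Gamma^2$ and off-diagonal entries bounded by $3\eps\Gamma^2$. Hence $|\Delta_j|\leq\log(5\Gamma^2)$. Moreover,
$$
|n_1(\hat v)-\kappa\,n_1(v)|\leq6\Gamma^2\big(\eps^\lambda|v_1|+\eps|v_2|\big)\leq12\,\Gamma^2e^{-\lambda u/2}\,n_1(v)\,.
$$
Together these give $|\Delta_1-\log\kappa|\leq C\log(\Gamma)\min\{1,\Gamma^3e^{-\lambda u/2}\}$. Define
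$$
\omega(t)=\EM\big[\log(\Gamma)^2\min\{1,\Gamma^3e^{-\lambda t/4}\}\big]\,.
$$
This function decreases to $0$, and it is integrable on $(0,\infty)$ if $\EM(\log(\Gamma)^3)<\infty$. Distinguishing whether or not $\Gamma^3e^{-\lambda u/4}\geq1$, one finds $\EM[(u+\log\Gamma)|\Delta_1-\log\kappa|]\leq C\omega(u)$. Combined with the mirror version, this yields
\begin{equation}
\label{eq-Drift}
\big|\EM[u\Delta_1+(2L-u)\Delta_2]\big|+\bar u\,|\EM\,\Delta u|+\big|\EM(\Delta u)^2-4\sigma^2\big|\leq C\,\omega(\bar u)\,.
\end{equation}
The function $\frac12\log(n_1n_2)+(u-L)^2/(4L)$ differs from $\log\|v\|$ by a bounded function on the projective line. Its increment is exactly
$$
\frac{u\Delta_1+(2L-u)\Delta_2}{2L}+\frac{(\Delta u)^2}{4L}\,.
$$
By stationarity and \eqref{eq-Drift},
$$
L\,\Re\Omega^\eps=\sigma^2+\Oo(\Ii)\,,\qquad \Ii=\int\omega(\bar u)\,d\mu^\eps\,.
$$
Let $N(t)=\mu^\eps(\bar u\leq t)$. Since $e^u=(1+|X|)/(1+\eps^2|X|)$ for $X=x/\eps$, Lemma~\ref{lem-Vague} shows that $N(t)\to0$ for each fixed $t$. As $\Ii\leq\omega(0)N(t)+\omega(t)$, one gets $\Ii\to0$. This is the first claim.

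Now assume a third moment. It has to be shown that $\Ii=\Oo(L^{-1})$. For $0<t\leq L$, let $f$ be a function on $[0,2L]$ with
$$
f'(u)=\min\Big\{u,\;\frac{t\,(2L-u)}{2L-t}\Big\}\,.
$$
Then $0\leq f'\leq\bar u$, $f''=1$ on $(0,t)$, and $f''\geq-t/L$ almost everywhere. Hence
$$
f(u+\Delta u)-f(u)\geq f'(u)\,\Delta u-\frac{t}{2L}(\Delta u)^2+\frac12(\Delta u)^2\,\one\big[u\leq\tfrac t2,\,|\Delta u|\leq\tfrac t2\big]\,.
$$
For $t$ larger than some constant, $\EM[(\Delta u)^2;|\Delta u|>\frac t2]\leq2\sigma^2$. Averaging and using \eqref{eq-Drift} then gives $\sigma^2\mu^\eps(u\leq\frac t2)\leq C(t/L+\Ii)$. With the mirror version, the monotonicity of $N$ and $N\leq1$, one obtains
\begin{equation}
\label{eq-N}
N(t)\leq C\,(t/L+\Ii)\qquad\mbox{for all }t\geq1\,.
\end{equation}
Therefore, for every $t_1\geq1$,
$$
\Ii=\int_0^\infty N(t)\,|d\omega(t)|\leq\omega(0)N(t_1)+\frac CL\int_0^\infty\omega(t)\,dt+C\,\omega(t_1)\,\Ii\,.
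$$
Fixing a large $t_1$ gives $\Ii\leq CN(t_1)+C/L$. Suppose that $L\,\Ii\to\infty$ along a sequence. By \eqref{eq-N}, the measures $\mu^\eps/\Ii$ then have, along a subsequence, finite vague limits in both variables $x/\eps$ and $-1/(\eps x)$. These limits vanish by Lemma~\ref{lem-Vague}. So $N(t_1)/\Ii\to0$, which contradicts $\Ii\leq CN(t_1)+C/L$.
\EndProof

\noindent{\bf Proof} of Theorem~\ref{theo-Degenerate}. Consider the law of $\eps\mapsto T^\eps$ in the separable space of holomorphic matrix functions with locally uniform convergence. Choose an element $T_*$ of its support with $\kappa_*\neq1$. For small $\eps$, the matrix $T_*^\eps$ is diagonalized by a real analytic matrix $\one+\Oo(\eps)$. Conjugate all $T^\eps$ by this matrix, which changes neither $\gamma^\eps$ nor $\rho^\eps$. Write the result as $Q^\eps\diag(\kappa,\kappa^{-1})$ with $Q^\eps=\one+\Oo(\eps)$.

If an off-diagonal entry of $Q^\eps$ almost surely vanishes identically, then the matrices are triangular and $\gamma^\eps=|\EM\log|\kappa\,Q^\eps_{11}||=\Oo(\eps)$. Otherwise there are integers $k,l\geq1$ such that
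$$
Q^\eps_{12}=\eps^k\big(w+\Oo(\eps)\big)\,,\qquad Q^\eps_{21}=\eps^l\big(w'+\Oo(\eps)\big)\,,
$$
where neither $w$ nor $w'$ vanishes almost surely. The error terms are uniform by Cauchy's estimates. Conjugation by $\diag(\eps^{(l-k)/4},\eps^{(k-l)/4})$ preserves quadrants, and hence $\rho^\eps$ as well as $\gamma^\eps$. It leads to the form \eqref{eq-Form} with small parameter $\eps^{(k+l)/2}$, exponent $\lambda=2/(k+l)$, and $b-a=w$, $b+a=w'$.

It remains to check non-degeneracy. An almost sure relation $w=x_*(\kappa^2-1)$ is a closed condition, so it would hold at $T_*$. There $w=0$ and $\kappa_*\neq1$, which forces $x_*=0$. Then $w=0$ almost surely, a contradiction. The same argument applies to $w'$. So Theorem~\ref{theo-Main} gives the claim with $n=k+l$.
\EndProof

\end{document}
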